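\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}

\title{Coefficient Sums of Cusp Forms Without the Ramanujan Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the sum up to $X$ of the normalized Fourier coefficients of a cusp form is $O(X^{5/14+\epsilon})$. The form may be holomorphic or Maass, of any real weight, on any cofinite Fuchsian group with cusps at $0$ and $\infty$. We also give a sharp bound for the number of large coefficients of such a form.
\end{abstract}

\maketitle

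\section{Introduction}
Error terms in arithmetic are often Fourier coefficients of cusp forms, or sums of such coefficients. This happens when one counts representations by a quadratic form, and also when one studies the directions of the lattice points in a large ball. One therefore wants bounds that apply to as many cusp forms as possible.

Let $f=\sum a(n)q^n$ be a cusp form of weight $k$, and put $\lambda(n)=a(n)n^{-\frac{k-1}{2}}$. If $k\geq 2$ is an integer and $f$ is modular for a congruence subgroup, then Deligne's theorem \cite{Del} gives
\begin{align*}
|\lambda(n)| \leq C_f\, d(n).
\end{align*}
The constant $C_f$ was made explicit in level 1 by Jenkins and Rouse \cite{JR}, and in level 2 by Jenkins and Pratt \cite{JP}. Deligne's theorem does not cover Maass forms, forms of non-integral weight, or forms on noncongruence and non-arithmetic groups. Many of these forms have no useful Hecke theory at all.

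One of the oldest uses of a coefficient bound is to estimate
\begin{align*}
S(X)=\sum_{0<n\leq X}\lambda(n),
\end{align*}
which is conjectured to be $O(X^{1/4+\epsilon})$ for congruence forms. An argument going back to Walfisz \cite{Wal} shows that
\begin{align}\label{Walfisz}
\lambda(n)\ll n^{\vartheta} \quad\Longrightarrow\quad S(X)\ll X^{\frac{1+\vartheta}{3}+\epsilon}.
\end{align}
Deligne's theorem thus gives the exponent $\frac13$, and later work \cite{HI,Wu} has saved a power of $\log X$.

For other forms the known exponents are larger. Rankin \cite{Ran} obtained $\frac25$ from his mean square estimate, and by Selberg's work \cite{Sel} this method applies to every finite index subgroup of $\SL_2(\Z)$. Good's mean square estimate \cite{Goo} for general Fuchsian groups leads in the same way to $\frac5{12}$. In half-integral weight (\ref{Walfisz}) gives $\frac{19}{48}$ (see \cite{HKLW}), or $\frac7{18}$ where the bound of Conrey and Iwaniec \cite{CI} is available. For Hecke--Maass forms, Hafner and Ivi\'c \cite{HI} obtained $\frac25$, and the Kim--Sarnak bound \cite{Kim} gives $\frac{71}{192}$. L\"u \cite{Lu} lowered this to $\frac{1027}{2827}=0.3632\ldots$; see also \cite{JL}.

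Our main theorem treats all of these forms at once. The normalized coefficients $\lambda(n)$ of a general cusp form are defined in Section \ref{Background section}.

\begin{theorem}\label{Main Theorem}
Let $\Gamma$ be a cofinite Fuchsian group with a cusp at $\infty$. Let $\lambda(n)$ be the normalized Fourier coefficients of a holomorphic or Maass cusp form for $\Gamma$, of any real weight and with any unitary multiplier system. If $\alpha\in\R$ is a cusp of $\Gamma$, then for every $\epsilon>0$ and $X\geq1$ we have
\begin{align*}
\sum_{0<n\leq X}\lambda(n)e^{2\pi i n\alpha}\ll X^{\frac5{14}+\epsilon}.
\end{align*}
The implied constant depends on the form, on $\alpha$, and on $\epsilon$.
\end{theorem}

For a finite index subgroup of $\SL_2(\Z)$ we may take $\alpha$ to be any rational number, so in particular $S(X)\ll X^{5/14+\epsilon}$. The exponent $\frac5{14}=0.3571\ldots$ is smaller than every exponent known to us for the forms not covered by Deligne's theorem, although the proof uses no Hecke operators. To get it from (\ref{Walfisz}) one would need $\vartheta=\frac1{14}$. Such a bound is false in this generality, since the coefficients of $\eta(z)^3$ are sometimes as large as $n^{1/4}$.

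Theorem \ref{Main Theorem} has the following consequence for lattice points.

\begin{corollary}\label{Ball Corollary}
Let $P$ be a homogeneous harmonic polynomial on $\R^3$ of degree $\nu\geq1$. For $\rho\geq1$ we have
\begin{align*}
\sum_{\substack{\mathbf{m}\in\Z^3\\ |\mathbf{m}|\leq \rho}}P(\mathbf{m})\ll \rho^{\nu+\frac{17}{14}+\epsilon}.
\end{align*}
\end{corollary}
\noindent Zheng \cite{Zhe} proved this with $\frac{83}{64}=1.296\ldots$ in place of $\frac{17}{14}=1.214\ldots$.

To prove Theorem \ref{Main Theorem}, we write the sum in terms of oscillatory integrals of the form along pieces of a long horocycle. Following Venkatesh \cite{Ven} and Flaminio, Forni, and Tanis \cite{FFT}, we replace the form by an average of its translates. This average has small $L^2$ norm, and it allows us to thicken the horocycle into a tube. By the Cauchy--Schwarz inequality, it then suffices to bound the Petersson norm of a Poincar\'e series supported on the tube. The square of this norm is a sum over those $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ which make the tube meet itself. Estimating the terms one at a time, which is in essence the approach of \cite{FFT}, gives the exponent $\frac38$.

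The new step is to find cancellation between the terms. We have no arithmetic information about the entries of matrices in $\Gamma$. However, once $\alpha$ is moved to $0$, the entries $a$ and $d$ run independently through arithmetic progressions in each double coset of the stabilizer of $0$. The phase of the corresponding term is
\begin{align*}
xb\,\frac{a+d-m}{ad-1},
\end{align*}
where $x\asymp X$ and $m$ is close to 2. In exactly the range where cancellation is needed, this phase differs by a harmless amount from
\begin{align*}
\frac{xb}{a}+\frac{xb}{d}-\frac{xbm}{(a+\frac1m)(d+\frac1m)}.
\end{align*}
Each double coset therefore contributes a bilinear exponential sum, which we bound using a theorem of Robert and Sargos \cite{RS}.

The same Poincar\'e series also control individual coefficients. Good \cite{Goo} and Bernstein and Reznikov \cite{BR} proved bounds of the shape $\lambda(n)\ll n^{1/3+\epsilon}$ for general Fuchsian groups. Our next theorem contains this bound and limits how often a coefficient can be large.

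\begin{theorem}\label{Large Values}
Let $\lambda(n)$ be as in Theorem \ref{Main Theorem}. For $X\geq1$ and $V>0$ we have
\begin{align*}
\#\{0<n\leq X : |\lambda(n)|\geq V\}\ll X^2V^{-6}.
\end{align*}
\end{theorem}
It follows that $\sum_{0<n\leq X}|\lambda(n)|^6\ll X^2\log 2X$. The form $\eta(z)^3$ has $\asymp X^{1/2}$ coefficients of size $\asymp X^{1/4}$ up to $X$, so Theorem \ref{Large Values} is sharp for $V\asymp X^{1/4}$, and the sixth moment bound is sharp apart from the logarithm.

We do not reach the exponent $\frac13$, so Theorem \ref{Main Theorem} says nothing new for the forms to which Deligne's theorem applies. Our last theorem shows that the remaining gap would be closed by a classical conjecture which does not involve modular forms. Write $e(t)=e^{2\pi it}$. The exponent pair conjecture predicts that
\begin{align}\label{EPC}
\sum_{u\in(\beta+\Z)\cap I}e\left(\frac{TJ}{u}+\beta'u\right)\ll_\epsilon J^{1/2}T^\epsilon
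\end{align}
uniformly for $\beta,\beta'\in\R$, $J\geq1$, $T\geq J^{3/2}$, and intervals $I\subset[J,2J]$.

\begin{theorem}\label{Conditional}
If (\ref{EPC}) holds, then Theorem \ref{Main Theorem} is true with $\frac13$ in place of $\frac5{14}$.
\end{theorem}

The paper is organized as follows. Section \ref{Background section} fixes notation and states the results we quote. In Section \ref{Horocycle section} we relate horocycle integrals to Poincar\'e series, and in Section \ref{Large section} we prove Theorem \ref{Large Values}. Section \ref{Exp section} contains the bilinear estimate, which we use in Section \ref{Norm section} to bound the norm of the Poincar\'e series. In Section \ref{Proof section} we deduce Theorem \ref{Main Theorem}, together with Corollary \ref{Ball Corollary} and Theorem \ref{Conditional}.

\section{Background}\label{Background section}
We use the matrices
\begin{align*}
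u_\xi=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad
h_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\bar u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix},
\end{align*}
and we let $U,D,\bar U$ be the elements of the Lie algebra with $u_t=\exp(tU)$, $h_{e^t}=\exp(tD)$, and $\bar u_t=\exp(t\bar U)$. The entries of a matrix $\gamma$ are always called $a,b,c,d$.

Let $\Gamma\subset\SL_2(\R)$ be a discrete subgroup of finite covolume which contains $-I$ and has a cusp at $\infty$. After rescaling we may assume that the stabilizer of $\infty$ is $\pm\Lambda_\infty$, where $\Lambda_\infty=\{u_j:j\in\Z\}$. When $0$ is also a cusp, its stabilizer is $\pm\Lambda_0$, where $\Lambda_0=\{\bar u_{j\ell}:j\in\Z\}$ for some $\ell>0$.

\begin{lemma}\label{Counting}
Every $\gamma\in\Gamma$ has $c=0$ or $|c|\geq1$, and there are $O(C^2)$ double cosets $\Lambda_\infty\gamma\Lambda_\infty$ with $0<|c|\leq C$. If $0$ is a cusp, then every $\gamma\in\Gamma$ has $b=0$ or $|b|\geq1/\ell$, and there are $O(B^2)$ double cosets $\Lambda_0\gamma\Lambda_0$ with $0<|b|\leq B$.
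\end{lemma}
\begin{proof}
The lower bound on $|c|$ is Shimizu's lemma. Applying it to $\gamma'^{-1}\gamma$ shows that distinct points $a/c$ and $a'/c'$ with $0<|c|,|c'|\leq C$ are at least $C^{-2}$ apart. A double coset is determined up to sign by $a/c$ modulo 1, and this gives the count. The statements at $0$ follow by conjugation.
\end{proof}

A \emph{cusp form} of weight $k\in\R$ is a smooth function $F$ on the upper half-plane which is an eigenfunction of the weight $k$ Laplacian, decays exponentially at every cusp, and satisfies
\begin{align*}
F(\gamma z)=\upsilon(\gamma)\left(\frac{cz+d}{|cz+d|}\right)^kF(z)\qquad(\gamma\in\Gamma)
\end{align*}
for a multiplier system $\upsilon$ with $|\upsilon|=1$. A holomorphic cusp form $f$ corresponds to $F=y^{k/2}f$. For some $\kappa\in[0,1)$ there is a Fourier expansion
\begin{align}\label{Fourier}
F(\xi+iy)=y^{1/2}\sum_{\substack{n\in\kappa+\Z\\ n\neq0}}\lambda(n)W(ny)e(n\xi),
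\end{align}
where $W$ depends only on the weight and the eigenvalue. This defines $\lambda(n)$. For holomorphic forms $W(t)=t^{\frac{k-1}2}e^{-2\pi t}$ when $t>0$, in agreement with the introduction. For Maass forms of weight zero and eigenvalue $\frac14+r^2$ we have $W(t)=K_{ir}(2\pi|t|)$. We only use that $W$ is smooth and not identically zero on $(0,\infty)$, and we fix $\tau_0>0$ with $W(\tau_0)\neq0$.

Let $G$ be the universal cover of $\SL_2(\R)$, and let $\tilde\Gamma$ be the preimage of $\Gamma$. We use the same symbols for the one-parameter subgroups of $G$ which lift $u_\xi,h_y,\bar u_s$. In the usual way (see \cite{Bru}), $F$ lifts to a smooth function $\phi_F$ on $G$ with
\begin{align*}
\phi_F(u_\xi h_y)=F(\xi+iy),\qquad \phi_F(\gamma g)=\chi(\gamma)\phi_F(g)\quad(\gamma\in\tilde\Gamma),
\end{align*}
where $\chi$ is a unitary character. Since $F$ is a cusp form, $\phi_F$ and all of its right derivatives are bounded. Functions with this transformation law carry the Petersson inner product
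\begin{align*}
\langle\phi_1,\phi_2\rangle=\int_{\tilde\Gamma\backslash G}\phi_1(g)\overline{\phi_2(g)}\,dg,
\end{align*}
and right translation gives a unitary representation $\pi$ of $G$ on those of finite norm.

The elements $g=u_\xi h_y\bar u_s$ form an open set $\Omega\subset G$, which projects bijectively onto the matrices with positive lower right entry. On $\Omega$ the Haar measure is $dg=y^{-2}\,d\xi\,dy\,ds$. Let $\gamma\in\SL_2(\R)$, and put
\begin{align*}
\eta=c\xi+d,\qquad \xi'=\frac{a\xi+b}{c\xi+d}.
\end{align*}
(The Dedekind eta function will not appear again.) If $\eta>0$, then multiplying matrices gives
\begin{align}\label{Action}
\gamma\,u_\xi h_y\bar u_s=u_{\xi'}\,h_{y/\eta^2}\,\bar u_{s+cy/\eta}
\end{align}
and
\begin{align}\label{Entries}
a=\eta^{-1}+c\xi',\qquad b=\eta\xi'-\eta^{-1}\xi-c\xi\xi',\qquad d=\eta-c\xi.
\end{align}
There is exactly one lift $\gamma^*\in G$ of $\gamma$ for which (\ref{Action}) holds in $G$. It does not depend on $(\xi,y,s)$, because the condition $\eta>0$ defines a connected set. For $c\neq0$ we may take $\eta=1$, and we find that
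\begin{align}\label{Lift}
\gamma^*=u_{(a-1)/c}\,\bar u_c\,u_{(d-1)/c}.
\end{align}

We need three results on exponential sums and integrals. The first is van der Corput's second derivative test. If $p$ is real and $|p''|\geq Y>0$ on an interval $I$, then
\begin{align}\label{vdC}
\int_I g(t)e(p(t))\,dt\ll Y^{-1/2}\left(\sup_I|g|+\int_I|g'(t)|\,dt\right).
\end{align}
The second is the double large sieve of Bombieri and Iwaniec (Lemma 2.4 of \cite{BI}). If $(s_i)$ and $(t_j)$ are finite sequences in $[-1,1]$ and $Y\geq1$, then
\begin{align}\label{DLS}
\Big|\sum_{i,j}e(Ys_it_j)\Big|^2\ll Y\cdot\#\{(i,i'):|s_i-s_{i'}|\leq \tfrac1Y\}\cdot\#\{(j,j'):|t_j-t_{j'}|\leq\tfrac1Y\}.
\end{align}
The third is a case of Theorem 2 of Robert and Sargos \cite{RS}. For $K\geq1$ and $\delta>0$, the number of quadruples of integers $K<j_1,\ldots,j_4\leq2K$ with $|\sqrt{j_1}+\sqrt{j_2}-\sqrt{j_3}-\sqrt{j_4}|\leq\delta\sqrt K$ is
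\begin{align}\label{RobertSargos}
\ll K^{2+\epsilon}+\delta K^{4+\epsilon}.
\end{align}

From now on implied constants may depend on $\Gamma$, $F$, and $\epsilon$. The value of $\epsilon$ may change from line to line.

\section{Horocycle Integrals}\label{Horocycle section}
In this section we express a horocycle integral as a sum of inner products with Poincar\'e series. The first two lemmas adapt ideas from \cite{Ven} and \cite{FFT}.

Let $\tau\in[\tau_0/2,3\tau_0]$ and put $\phi=\pi(h_\tau)\phi_F$, so that $\phi(u_\xi h_{1/x})=F(\xi+i\tau/x)$. All our estimates are uniform in $\tau$. For $R\geq1$ define
\begin{align*}
v=\int_0^1e(-R\sigma)\,\pi(u_{R\sigma})\phi\,d\sigma.
\end{align*}
Let $w$ be a smooth real function of compact support. For $x>0$ put
\begin{align*}
I(x)=\int_\R v(u_\xi h_{1/x})e(-x\xi)w(\xi)\,d\xi.
\end{align*}
Since $u_\xi h_{1/x}u_t=u_{\xi+t/x}h_{1/x}$, a change of variables gives
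\begin{align}\label{I in terms of F}
I(x)=\int_\R F\left(\xi+\frac{i\tau}x\right)e(-x\xi)\int_0^1w\left(\xi-\frac{R\sigma}x\right)d\sigma\,d\xi.
\end{align}

\begin{lemma}\label{Small Norm}
Let $\mathcal D$ be a product of a bounded number of factors, each equal to $D/R$ or $\bar U/R^2$. Then $\|\mathcal Dv\|\ll R^{-1/2}$.
\end{lemma}
\begin{proof}
We have $u_{-t}Du_t=D+tU$ and $u_{-t}\bar Uu_t=\bar U-2tD-t^2U$. Moving $\mathcal D$ past $\pi(u_{R\sigma})$, we see that $\mathcal Dv$ is a linear combination, with bounded coefficients, of $O(1)$ vectors
\begin{align}\label{Typical vector}
\int_0^1\sigma^je(-R\sigma)\,\pi(u_{R\sigma})\phi_1\,d\sigma,
\end{align}
where $j=O(1)$ and $\phi_1$ is a derivative of $\phi$ of bounded order.

Write $\pi(u_t)=\int e(\mu t)\,dE(\mu)$ by the spectral theorem. For an interval $I\subset[\frac12,2]$ we have $E(I)\pi(h_y)=\pi(h_y)E(yI)$. Apply Sobolev's inequality on $[1,2]$ to the function $y\mapsto E(I)\pi(h_y)\phi_1$. This gives
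\begin{align*}
\|E(I)\phi_1\|^2\ll\int_1^2\left(\|E(yI)\phi_1\|^2+\|E(yI)D\phi_1\|^2\right)dy\ll|I|,
\end{align*}
since for each $\mu$ the set of $y\in[1,2]$ with $\mu\in yI$ has measure $O(|I|)$. The squared norm of (\ref{Typical vector}) is therefore
\begin{align*}
\ll\int_\R\frac{d\langle E(\mu)\phi_1,\phi_1\rangle}{(1+R|\mu-1|)^2}\ll\frac1R,
\end{align*}
as required.
\end{proof}

We call a real function $\psi$ on $\R^2$ a \emph{kernel} if it is supported in $[-1,1]^2$ and its $C^4$ norm is $O(1)$. Given a kernel, define $K_x$ on $G$ by
\begin{align*}
K_x(u_\xi h_y\bar u_s)=e(x\xi)\,w(\xi)\,\psi(R\log(xy),R^2s),
\end{align*}
with $K_x=0$ outside $\Omega$. The associated Poincar\'e series is
\begin{align*}
P_{x,\psi}(g)=\sum_{\gamma\in\tilde\Gamma}\overline{\chi(\gamma)}K_x(\gamma g).
\end{align*}

\begin{lemma}\label{Thickening}
There are $O(1)$ kernels $\psi_i$ and vectors $v_i$, independent of $x$ and $w$, such that $\|v_i\|\ll R^{-1/2}$ and
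\begin{align*}
I(x)=\frac{R^3}x\sum_i\langle v_i,P_{x,\psi_i}\rangle.
\end{align*}
\end{lemma}
\begin{proof}
Fix a smooth real $\omega$ supported in $[-1,1]$ with $\omega(0)=1$. Every smooth function $p$ satisfies
\begin{align*}
p(0)=\frac1{5!}\int_0^\infty r^5(\omega p)^{(6)}(r)\,dr,
\end{align*}
and $\max(r,0)^5$ is of class $C^4$. We apply this identity in both variables to $p(r,s)=v(g\,h_{e^{r/R}}\bar u_{s/R^2})$. On functions of this shape, $\partial_s$ acts as $\bar U/R^2$ and $\partial_r$ acts as $D/R-s\bar U/R^3$. Hence
\begin{align*}
v(g)=\sum_i\iint v_i(g\,h_{e^{r/R}}\bar u_{s/R^2})\,\psi_i(r,s)\,e^{-r/R}\,dr\,ds,
\end{align*}
where the $\psi_i$ are kernels and each $v_i$ is one of the vectors in Lemma \ref{Small Norm}. Now put $g=u_\xi h_{1/x}$ and integrate against $e(-x\xi)w(\xi)$. In the coordinates $(\xi,r,s)$ the Haar measure is
\begin{align}\label{Haar}
xR^{-3}e^{-r/R}\,d\xi\,dr\,ds.
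\end{align}
The $i$th term is therefore $R^3x^{-1}\int_Gv_i\overline{K_x}\,dg$, with $K_x$ formed from $\psi_i$. By unfolding, this integral equals $\langle v_i,P_{x,\psi_i}\rangle$.
\end{proof}

We next compute inner products of these series. Let $\frac12\leq x/x'\leq2$. Unfolding and using (\ref{Action}) and (\ref{Haar}), we get
\begin{align}\label{Inner Product}
\langle P_{x,\psi},P_{x',\psi}\rangle=\frac{x'}{R^3}\sum_{\gamma\in\Gamma}\overline{\chi(\gamma^*)}\,M(\gamma),
\end{align}
where
\begin{align*}
M(\gamma)&=\int_{\eta>0}e(x\xi'-x'\xi)\,w(\xi)w(\xi')\,\Psi(\eta,c)\,d\xi,\\
\Psi(\eta,c)&=\iint\psi\left(r+R\log\frac{x}{x'\eta^2},\ s+\frac{R^2ce^{r/R}}{x'\eta}\right)\psi(r,s)e^{-r/R}\,dr\,ds.
\end{align*}
The matrices $-u_j$, for which $\eta$ is never positive, are omitted from the sum. The function $\Psi$ vanishes unless
\begin{align}\label{Support}
\left|\log\frac{x'\eta^2}x\right|\leq\frac2R\quad\text{and}\quad |c|\ll\frac x{R^2}.
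\end{align}
In particular $\eta\asymp1$ on its support. Differentiating under the integral gives
\begin{align}\label{Psi derivatives}
\partial_\eta\Psi\ll R,\qquad \partial_c^j\Psi\ll(R^2/x)^j\quad(0\leq j\leq4).
\end{align}

\begin{lemma}\label{Trivial Bound}
Suppose that $w$ is supported in $[-4,4]$ and has total variation $O(1)$. Then $M(\gamma)\ll(|c|x)^{-1/2}$ for $c\neq0$, and
\begin{align*}
\sum_{c\neq0}|M(\gamma)|\ll\frac x{R^3}.
\end{align*}
\end{lemma}
\begin{proof}
The second derivative of the phase is $-2xc/\eta^3$. The first condition in (\ref{Support}) confines $\xi$ to an interval on which $\xi'$ is monotonic and $\eta$ varies by $O(1/R)$. By (\ref{Psi derivatives}), the amplitude is bounded and has total variation $O(1)$ there. The first claim now follows from (\ref{vdC}).

If $c\neq0$ and $M(\gamma)\neq0$, then (\ref{Entries}) gives $|a|,|d|\ll|c|$. So each double coset $\Lambda_\infty\gamma\Lambda_\infty$ contains $O(1)$ such matrices. By Lemma \ref{Counting} and (\ref{Support}), the sum is $\ll x^{-1/2}(x/R^2)^{3/2}$.
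\end{proof}

\section{Large Coefficients}\label{Large section}
Here we prove Theorem \ref{Large Values}, using the duality argument of Hal\'asz and Montgomery \cite{Mon}. It suffices to bound the size $N$ of the set
\begin{align*}
\mathcal S=\{x<n\leq2x:|\lambda(n)|\geq V\}
\end{align*}
for $x\geq1$, and we may assume that $N\geq1$.

Choose $w$ supported in $[-1,1]$ with $\sum_{j\in\Z}w(\xi+j)=1$. For $n\in\mathcal S$, equations (\ref{Fourier}) and (\ref{I in terms of F}) with $\tau=\tau_0$ give
\begin{align*}
I(n)=\lambda(n)(\tau_0/n)^{1/2}W(\tau_0).
\end{align*}
Let $\varepsilon_n=I(n)/|I(n)|$. By Lemma \ref{Thickening} and the Cauchy--Schwarz inequality, there is a kernel $\psi$ with
\begin{align}\label{Duality}
\frac{N^2V^2}x\ll\Big|\sum_{n\in\mathcal S}\overline{\varepsilon_n}I(n)\Big|^2\ll R^5\,\Big\|\sum_{n\in\mathcal S}\frac{\varepsilon_n}nP_{n,\psi}\Big\|^2.
\end{align}
We expand the norm by (\ref{Inner Product}). Since $\chi(u_j)=e(nj)$, the terms with $c=0$ in the sum for a pair $n,n'$ add up to
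\begin{align*}
\Psi(1,0)\int_\R e((n-n')\xi)\,w(\xi)\sum_{j\in\Z}w(\xi+j)\,d\xi.
\end{align*}
This is zero for $n\neq n'$, and it is $O(1)$ for $n=n'$. We bound the remaining terms by Lemma \ref{Trivial Bound}. Then (\ref{Duality}) becomes
\begin{align*}
\frac{N^2V^2}x\ll\frac{R^2}x\left(N+\frac{N^2x}{R^3}\right).
\end{align*}
Taking $R=(Nx)^{1/3}$ gives $NV^2\ll(Nx)^{2/3}$, so $N\ll x^2V^{-6}$. Summing over dyadic ranges proves Theorem \ref{Large Values}.

\section{Exponential Sum Calculations}\label{Exp section}
Throughout this section $L\geq2$ is fixed and $J\geq1$. We let $\mathcal U$ and $\mathcal U'$ be sets of the form $(\beta+\Z)\cap[J,LJ]$, possibly with different $\beta\in\R$. Implied constants may depend on $L$ but not on $\beta$.

For a finite sequence of real numbers $(p_i)$, let $\mathcal N(\delta)$ be the number of quadruples of indices with $|p_{i_1}+p_{i_2}-p_{i_3}-p_{i_4}|\leq\delta$. Inserting a Fej\'er kernel gives the standard inequalities
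\begin{align}\label{Fejer}
\frac1Y\int_{-Y}^Y\Big|\sum_iA_ie(tp_i)\Big|^4dt\ll\mathcal N\left(\frac1Y\right)\ll\frac1Y\int_{-Y}^Y\Big|\sum_ie(tp_i)\Big|^4dt
\end{align}
for $|A_i|\leq1$. The second inequality remains true if further terms with nonnegative coefficients are added to the sum on the right. Sorting the sums $p_{i_1}+p_{i_2}$ into intervals of length $\delta_0$ and using the Cauchy--Schwarz inequality, we also have
\begin{align}\label{Rescale}
\mathcal N(\delta)\ll(1+\delta/\delta_0)\,\mathcal N(\delta_0).
\end{align}

For $\beta=0$ the following lemma is contained in \cite{RS}. We reduce the general case to (\ref{RobertSargos}) by Poisson summation, which moves $\beta$ into the coefficients.

\begin{lemma}\label{Spacing}
The numbers $J/u$ with $u\in\mathcal U$ satisfy $\mathcal N(\delta)\ll J^\epsilon(J^2+\delta J^4)$.
\end{lemma}
\begin{proof}
Let $\omega\geq0$ be smooth, supported in $[\frac12,2L]$, and equal to 1 on $[1,L]$. Put
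\begin{align*}
Q(t)=\sum_{u\in\beta+\Z}\omega\left(\frac uJ\right)e\left(\frac{tJ}u\right)=J\sum_{j\in\Z}e(-j\beta)\int\omega(z)e\left(\frac tz+jJz\right)dz.
\end{align*}
By (\ref{Fejer}), and (\ref{Rescale}) with $\delta_0=J^{-2}$, it suffices to show that
\begin{align}\label{Fourth moment}
\int_0^{J^2}|Q(t)|^4\,dt\ll J^{4+\epsilon}.
\end{align}
Let $t>0$. Unless $t/(8L^2)\leq jJ\leq8t$, integration by parts shows that the $j$th integral is $O((1+t+|j|J)^{-2})$. These terms contribute $O(1+J(1+t)^{-2})$ to $Q(t)$, which is acceptable in (\ref{Fourth moment}). There are no other terms when $t<J/8$.

Now let $T\leq t\leq2T$ with $J/8\leq T\leq J^2$, and put $K=T/J$. The remaining $j$ satisfy $j\asymp K$. Stationary phase at $z_j=(t/(jJ))^{1/2}$ gives
\begin{align*}
\int\omega(z)e\left(\frac tz+jJz\right)dz=\frac{z_j^{3/2}\omega(z_j)}{\sqrt{2t}}\,e\left(2\sqrt{tjJ}+\frac18\right)+O(T^{-3/2}).
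\end{align*}
The error terms contribute $O(JKT^{-3/2})=O(1)$ to $Q(t)$. In the main terms we separate $t$ from $j$ in $z_j^{3/2}\omega(z_j)$ by Mellin inversion, and we split the range of $j$ into $O(1)$ dyadic intervals. We then apply (\ref{Fejer}) in the variable $\sqrt t$, followed by (\ref{RobertSargos}) with $\delta\asymp(TJK)^{-1/2}=1/T$. This gives
\begin{align*}
\int_T^{2T}|Q(t)|^4\,dt\ll T+\frac{J^4}{T^2}\cdot T\cdot J^\epsilon\left(K^2+\frac{K^4}T\right)\ll TJ^{2+\epsilon},
\end{align*}
because $K^2\leq T$. Summing over dyadic $T$ proves (\ref{Fourth moment}).
\end{proof}

The second half of the next proof follows Fouvry and Iwaniec \cite{FI}.

\begin{lemma}\label{Bilinear}
Let $Y\geq J$ and $|A_u|,|A'_{u'}|\leq1$. Then
\begin{align*}
\mathcal B=\sum_{u\in\mathcal U}\sum_{u'\in\mathcal U'}A_uA'_{u'}\,e\left(\pm\frac{YJ^2}{uu'}\right)\ll J^\epsilon\left(J^{7/4}+Y^{1/8}J^{3/2}\right).
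\end{align*}
\end{lemma}
\begin{proof}
By conjugation we may take the plus sign. Put $Q(t)=\sum_{u'}A'_{u'}e(tJ/u')$.

First suppose that $Y\leq J^2$. The points $t_u=YJ/u$ lie in $[0,Y]$ and are at least $L^{-2}$ apart. Sobolev's inequality, (\ref{Fejer}), and Lemma \ref{Spacing} give
\begin{align*}
\sum_u|Q(t_u)|^4\ll\int_{-2Y}^{2Y}\left(|Q(t)|^4+|Q'(t)|^4\right)dt\ll J^\epsilon(YJ^2+J^4)\ll J^{4+\epsilon}.
\end{align*}
By H\"older's inequality, $\mathcal B\ll J^{3/4}\cdot J^{1+\epsilon}$.

Now suppose that $Y>J^2$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
|\mathcal B|^4\ll J^4\sum_{u_1,u_2}\sum_{u_1',u_2'}e\left(Y\left(\frac J{u_1}-\frac J{u_2}\right)\left(\frac J{u_1'}-\frac J{u_2'}\right)\right).
\end{align*}
By (\ref{DLS}) and Lemma \ref{Spacing}, the quadruple sum is $O(Y^{1/2}J^{2+\epsilon})$. Hence $\mathcal B\ll Y^{1/8}J^{3/2+\epsilon}$.
\end{proof}

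\section{Poincar\'e Series Upper Bounds}\label{Norm section}
For the rest of the paper we assume that $0$ is a cusp of $\Gamma$. We put $\theta=\frac5{14}$ when proving Theorem \ref{Main Theorem}. When proving Theorem \ref{Conditional} we assume (\ref{EPC}) and put $\theta=\frac13$. We call $w_1$ a \emph{dyadic weight} if it is smooth and real, is supported in $[1,4]$ or in $[-4,-1]$, and satisfies $w_1^{(j)}\ll_j1$ for all $j\geq0$.

In this section $x$ is large, $w_1$ is a dyadic weight, and
\begin{align}\label{Parameters}
1\leq H\leq x^{1-2\theta},\qquad R=x^\theta H^{-1/2},\qquad w(\xi)=w_1(H\xi).
\end{align}

\begin{lemma}\label{Norm Bound}
For every kernel $\psi$ we have $\|P_{x,\psi}\|^2\ll x^{1+\epsilon}R^{-3}H^{-1}$.
\end{lemma}

By (\ref{Inner Product}) with $x'=x$, the lemma is equivalent to
\begin{align}\label{Goal}
\sum_{\gamma\in\Gamma}\overline{\chi(\gamma^*)}M(\gamma)\ll\frac{x^\epsilon}H.
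\end{align}
We prove this by dividing the matrices according to the size of $b$.

\subsection{Terms with $bc=0$}
There are $O(1)$ nonzero terms with $c=0$, and each is $O(1/H)$. Let $H_0$ be a sufficiently large constant. If $H\leq H_0$, then Lemma \ref{Trivial Bound} bounds all the other terms by $x/R^3\ll x^{1-3\theta}\leq1$, and (\ref{Goal}) follows. So assume that $H>H_0$.

If $b=0$, then $d=\pm1$ and $c\in\ell\Z$. If moreover $M(\gamma)\neq0$, then (\ref{Entries}) shows that $|c|\ll H$. By Lemma \ref{Trivial Bound}, the terms with $b=0$ and $c\neq0$ contribute $\ll(H/x)^{1/2}$. This is at most $1/H$, since $H\leq x^{1/3}$.

\subsection{The Double Cosets}
We split the remaining terms into $O(\log x)$ ranges $B\leq|b|<2B$, where $B\geq1/\ell$. Let $\Sigma(B)$ be the contribution of one range.

Suppose that the integrand of $M(\gamma)$ is nonzero at $\xi$. Then $\xi$ and $\xi'$ have the same sign and are of size $\asymp1/H$, and $\eta\asymp1$. By (\ref{Entries}) we have $b=-c\xi\xi'+O(1/H)$. As $H>H_0$, it follows from (\ref{Entries}) that
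\begin{align}\label{Sizes}
|c|\asymp BH^2,\qquad |a|\asymp|d|\asymp BH,
\end{align}
and that the signs of $a$, $c$, and $d$ are determined by the sign of $b$ and the support of $w_1$. This argument applies to every real matrix of determinant 1 with the given $b$, whether or not it lies in $\Gamma$. By (\ref{Support}) we may assume that
\begin{align}\label{B range}
B\ll\frac x{R^2H^2}=\frac{x^{1-2\theta}}H.
\end{align}

By Lemma \ref{Counting}, the sum $\Sigma(B)$ involves $O(B^2)$ double cosets $\Lambda_0\gamma\Lambda_0$. Fix one of them. It consists of the matrices
\begin{align*}
\gamma(a,d)=\begin{pmatrix}a&b\\ \frac{ad-1}b&d\end{pmatrix},\qquad a\in a_0+b\ell\Z,\quad d\in d_0+b\ell\Z,
\end{align*}
with $b$ fixed. Let $\mathcal R$ be the set of real $(a,d)$ with the signs determined above and with $|a|,|d|>1$. We may take $(a_0,d_0)\in\mathcal R$. On $\mathcal R$ we have
\begin{align*}
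\gamma(a,d)^*=\bar u_{(d-d_0)/b}\ \gamma(a_0,d_0)^*\ \bar u_{(a-a_0)/b}.
\end{align*}
Indeed, by (\ref{Lift}) both sides are continuous lifts of $\gamma(a,d)$ on the connected set $\mathcal R$, and they agree at $(a_0,d_0)$. Consequently the matrices which contribute satisfy
\begin{align}\label{Multiplier}
\overline{\chi(\gamma(a,d)^*)}=\varepsilon\,e(\beta_0(a+d)),
\end{align}
where $|\varepsilon|=1$ and $\beta_0\in\R$ depend only on the double coset.

We now use $\eta$ as the variable of integration in $M(\gamma)$. Since $\xi=(\eta-d)/c$ and $\xi'=(a-\eta^{-1})/c$, we have
\begin{align}\label{M in eta}
M(\gamma(a,d))=\int_{|\log\eta|\leq1/R}e\left(xb\,\frac{a+d-m}{ad-1}\right)\Phi_\eta(a,d)\,d\eta,
\end{align}
where $m=\eta+\eta^{-1}\in[2,4]$ and
\begin{align*}
\Phi_\eta(a,d)=\frac1{|c|}\,w_1\left(H\frac{\eta-d}c\right)w_1\left(H\frac{a-\eta^{-1}}c\right)\Psi(\eta,c),\qquad c=\frac{ad-1}b.
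\end{align*}
We regard $\Phi_\eta$ as a function on $\R^2$, equal to zero when $c=0$. It is supported in a rectangle in $\mathcal R$ on which (\ref{Sizes}) holds. By (\ref{Psi derivatives}) and (\ref{B range}),
\begin{align}\label{Phi derivatives}
\partial_a^i\partial_d^j\Phi_\eta\ll(BH^2)^{-1}(BH)^{-i-j}\qquad(i+j\leq4).
\end{align}

\subsection{Upper Bound on $\Sigma(B)$ for Small $B$}
Suppose that $B^3\leq x/H^4$. By (\ref{Sizes}), each double coset has $O(H^2)$ nonzero terms. Lemma \ref{Trivial Bound} then gives
\begin{align*}
\Sigma(B)\ll B^2H^2(BH^2x)^{-1/2}=B^{3/2}Hx^{-1/2}\leq\frac1H.
\end{align*}

\subsection{Upper Bound on $\Sigma(B)$ for Large $B$}
Let $\theta=\frac5{14}$, and suppose that $B^3>x/H^4$. Comparing this with (\ref{B range}) and (\ref{Parameters}), we see that
\begin{align}\label{H range}
x^{1/7}\ll H\leq x^{2/7}.
\end{align}
Define
\begin{align*}
\Theta(s,t)=\frac{s+t-mst}{1-st}-s-t+\frac{mst}{(1+s/m)(1+t/m)}.
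\end{align*}
This function is analytic near the origin, uniformly for $m\in[2,4]$. Up to terms of degree at least four, the first fraction is $s+t-mst+s^2t+st^2$ and the last is $mst-s^2t-st^2$. Hence $\Theta$ vanishes to order four at the origin. The phase in (\ref{M in eta}) is
\begin{align*}
xb\,\frac{a+d-m}{ad-1}=\frac{xb}a+\frac{xb}d-\frac{xbm}{(a+\frac1m)(d+\frac1m)}+xb\,\Theta\left(\frac1a,\frac1d\right).
\end{align*}
On the support of $\Phi_\eta$ the last term satisfies
\begin{align*}
\partial_a^i\partial_d^j\,xb\,\Theta\left(\frac1a,\frac1d\right)\ll\frac x{B^3H^4}(BH)^{-i-j}\leq(BH)^{-i-j}.
\end{align*}
So $\Phi_\eta\cdot e(xb\Theta)$ also satisfies (\ref{Phi derivatives}), and its Fourier transform on $\R^2$ has $L^1$ norm $O((BH^2)^{-1})$. By Fourier inversion we may replace it, at the cost of this factor, by an additive character of $(a,d)$ restricted to the rectangle. This character, the factor $e(xb/a+xb/d)$, and the multiplier (\ref{Multiplier}) are all products of a function of $a$ and a function of $d$.

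What remains is a sum of the type in Lemma \ref{Bilinear}, with
\begin{align*}
u=\frac{|a+\frac1m|}{|b|\ell},\qquad u'=\frac{|d+\frac1m|}{|b|\ell},\qquad J\asymp H,\qquad Y=\frac{xm}{|b|\ell^2J^2}\asymp\frac x{BH^2}.
\end{align*}
The hypothesis $Y\geq J$ holds for large $x$, because $Y\gg R^2\geq x^{1/7}H$. There are $O(B^2)$ double cosets, and $\eta$ runs over an interval of length $O(1/R)$. Therefore
\begin{align*}
\Sigma(B)&\ll x^\epsilon\,\frac{B^2}{R\cdot BH^2}\left(H^{7/4}+\left(\frac x{BH^2}\right)^{1/8}H^{3/2}\right)\\
&=\frac{x^\epsilon}R\left(BH^{-1/4}+x^{1/8}B^{7/8}H^{-3/4}\right).
\end{align*}
Inserting $B\ll x^{2/7}/H$ and $R=x^{5/14}H^{-1/2}$, and then using (\ref{H range}), we obtain
\begin{align*}
\Sigma(B)\ll\frac{x^\epsilon}H\left(\left(\frac H{x^{2/7}}\right)^{1/4}+\left(\frac{x^{1/7}}H\right)^{1/8}\right)\ll\frac{x^\epsilon}H.
\end{align*}
This proves Lemma \ref{Norm Bound} for $\theta=\frac5{14}$.

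\subsection{A Conditional Upper Bound on $\Sigma(B)$}
Finally let $\theta=\frac13$, and assume (\ref{EPC}). Fix the double coset, $\eta$, and one of the $O(H)$ values of $a$. The phase in (\ref{M in eta}) is
\begin{align*}
\frac{xb}a+\left(1-\frac ma+\frac1{a^2}\right)\frac{xb}{d-\frac1a}.
\end{align*}
Put $u=|d-\frac1a|/(|b|\ell)$. By (\ref{Multiplier}), (\ref{Phi derivatives}), and partial summation, the sum over $d$ reduces to $O(1)$ sums as in (\ref{EPC}) or their conjugates, with $J\asymp H$ and $T\asymp x/H\geq H^2$. It is therefore $O(x^\epsilon H^{1/2}(BH^2)^{-1})$. By (\ref{B range}),
\begin{align*}
\Sigma(B)\ll x^\epsilon\,\frac{B^2H^{3/2}}{R\cdot BH^2}=\frac{x^\epsilon B}{x^{1/3}}\ll\frac{x^\epsilon}H.
\end{align*}
This completes the proof of Lemma \ref{Norm Bound}.

\section{Proof of Theorem \ref{Main Theorem}}\label{Proof section}
Replacing $F(z)$ by $F(z+\alpha)$ and $\Gamma$ by $u_{-\alpha}\Gamma u_\alpha$ multiplies $\lambda(n)$ by $e(n\alpha)$. We may therefore assume that $\alpha=0$. We keep the two values of $\theta$ from Section \ref{Norm section}, so that Theorem \ref{Conditional} is proved at the same time.

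\begin{lemma}\label{Piece Bound}
Let $x$ be large, let $xy\in[\tau_0/2,3\tau_0]$, and let $1\leq H\leq1/(10y)$. For every dyadic weight $w_1$ we have
\begin{align*}
\mathcal I=H\int_\R F(\xi+iy)e(-x\xi)w_1(H\xi)\,d\xi\ll x^{\theta-\frac12+\epsilon}.
\end{align*}
\end{lemma}
\begin{proof}
First let $H\leq x^{1-2\theta}$. Put $\tau=xy$, and choose $R$ and $w$ as in (\ref{Parameters}). Since $F$ is bounded, (\ref{I in terms of F}) gives $\mathcal I=HI(x)+O(HR/x)$, and here $HR/x\leq x^{-1/2}$. Lemmas \ref{Thickening} and \ref{Norm Bound} give
\begin{align*}
HI(x)\ll H\cdot\frac{R^3}x\cdot R^{-1/2}\left(\frac{x^{1+\epsilon}}{R^3H}\right)^{1/2}\ll x^{\theta-\frac12+\epsilon}.
\end{align*}

Now let $H>x^{1-2\theta}$. In this range we expand $F$ at the cusp $0$, as in the classical argument. Write $z=\xi+iy$ and $-1/z=\xi_1+iy_1$. Then
\begin{align*}
F(z)=\left(\frac z{|z|}\right)^{-k}F_1(\xi_1+iy_1),\qquad F_1(\xi_1+iy_1)=\sum_\mu c_\mu(y_1)e(\mu\xi_1),
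\end{align*}
where $F_1$ is a cusp form for a conjugate of $\Gamma$, and $\mu$ runs over the nonzero elements of a translate of $\ell^{-1}\Z$. The derivatives of the lift of $F_1$ are bounded, so Parseval's identity gives
\begin{align}\label{Parseval}
\sum_\mu(1+|\mu|t)^2\left(|c_\mu(t)|^2+|tc_\mu'(t)|^2\right)\ll1\qquad(t>0).
\end{align}
On the support of $w_1(H\xi)$ we have $|\xi|\geq10y$. There $y_1$ is a monotonic function of $\xi$ with values in $[Y/20,Y]$, where $Y=H^2y$, and
\begin{align*}
\left|\frac{d^2\xi_1}{d\xi^2}\right|=\left|\mathrm{Re}\,\frac2{z^3}\right|\gg H^3.
\end{align*}
By (\ref{vdC}), the term $\mu$ contributes $O(H(|\mu|H^3)^{-1/2}C_\mu)$ to $\mathcal I$, where
\begin{align*}
C_\mu=\int_{Y/20}^Y\left(|c_\mu(t)|+|tc_\mu'(t)|\right)\frac{dt}t.
\end{align*}
From (\ref{Parseval}) we get $\sum_\mu(1+|\mu|Y)^2C_\mu^2\ll1$. Hence
\begin{align*}
\mathcal I\ll H^{-1/2}\Big(\sum_\mu\frac1{|\mu|(1+|\mu|Y)^2}\Big)^{1/2}\ll\left(\frac{\log x}H\right)^{1/2}\ll x^{\theta-\frac12+\epsilon},
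\end{align*}
which proves the lemma.
\end{proof}

Choose $\delta\in(0,1)$ so that $W$ has no zero in $[\tau_0,(1+\delta)\tau_0]$. Let $X$ be large, let $X<X'\leq(1+\delta)X$, and put $y=\tau_0/X$. Suppose that $(X,X']$ meets $\kappa+\Z$, and let $n_1$ and $n_2$ be the least and greatest elements of the intersection. With $x_1=n_1-\frac12$ and $x_2=n_2+\frac12$ we have
\begin{align*}
\sum_{X<n\leq X'}e(-n\xi)=\frac{e(-x_1\xi)-e(-x_2\xi)}{2i\sin\pi\xi}.
\end{align*}
Let $w_0$ be smooth, real, and supported in $[-\frac23,\frac23]$, with $\sum_{j\in\Z}w_0(\xi+j)=1$. By (\ref{Fourier}),
\begin{align}\label{Dirichlet kernel}
\sum_{X<n\leq X'}\lambda(n)W(ny)=y^{-1/2}\int_\R F(\xi+iy)\,\frac{e(-x_1\xi)-e(-x_2\xi)}{2i\sin\pi\xi}\,w_0(\xi)\,d\xi.
\end{align}

We insert a smooth partition of unity. One part is supported in $|\xi|\leq40y$, and the others are supported in the intervals $\pm[1/H,4/H]$, where $H$ is a power of 2 with $1\leq H\leq1/(10y)$. On the first part $\mathrm{Im}(-1/z)\gg X$, so $F$ is exponentially small and the contribution is negligible. On each of the other parts, the cutoff multiplied by $w_0(\xi)/\sin\pi\xi$ has the form $Hw_1(H\xi)$ for a dyadic weight $w_1$. There are $O(\log X)$ such parts, and we apply Lemma \ref{Piece Bound} to each of them with $x=x_1$ and $x=x_2$. It follows that (\ref{Dirichlet kernel}) is $O(X^{\theta+\epsilon})$, uniformly in $X'$.

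The function $1/W$ is smooth on $[\tau_0,(1+\delta)\tau_0]$, so partial summation gives
\begin{align*}
\sum_{X<n\leq X'}\lambda(n)\ll X^{\theta+\epsilon}.
\end{align*}
Adding these bounds over a geometric progression of values of $X$ proves Theorems \ref{Main Theorem} and \ref{Conditional}.

It remains to prove Corollary \ref{Ball Corollary}. The series
\begin{align*}
\sum_{\mathbf m\in\Z^3}P(\mathbf m)q^{|\mathbf m|^2}=\sum_{n=1}^\infty\lambda(n)n^{\frac\nu2+\frac14}q^n
\end{align*}
vanishes if $\nu$ is odd, and otherwise it is a cusp form of weight $\nu+\frac32$ for $\Gamma_0(4)$ (see \cite{Shi}). By Theorem \ref{Main Theorem} and partial summation, the sum of its coefficients up to $X$ is $O(X^{\frac\nu2+\frac14+\frac5{14}+\epsilon})$. Taking $X=\rho^2$ gives the corollary.

\end{document}
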